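\documentclass[12pt,oneside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Separators of fat points and the last syzygy matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fat points, separators, Hilbert function, Koszul complex}
\subjclass{13D40, 13D02, 14M05}

\begin{document}

\begin{abstract}
Let $Z \subseteq \pr^n$ be a set of fat points, and let $Z'$ be obtained
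by lowering the multiplicity of one point $P$ by one. Guardo, Marino, and
Van Tuyl proved that the degrees of the minimal separators of $P$ account for
the difference between the Hilbert functions of $Z$ and $Z'$, and that these
degrees, increased by $n$, are shifts in the last syzygy module of $I_Z$.
We give a short proof of both statements by computing a single Tor module in
two ways. The proof is valid over any field. It also shows which shifts
belong to $P$: they are found by evaluating the last matrix of the resolution
at $P$.
\end{abstract}
\maketitle


\section{Introduction}

Separators measure how hard it is for a hypersurface to distinguish one point
of a finite set from the others. The purpose of this paper is to give a short
proof of the main theorem on separators of fat points, which is due to Guardo,
Marino, and Van Tuyl \cite{GMV}.

Let $k$ be any field and let $R = k[x_0,\ldots,x_n]$ with $n \geq 1$. All
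points of $\pr^n$ are taken to be $k$-rational. For a point $P$ of a finite set
$X \subseteq \pr^n$, write $\deg_X(P)$ for the least degree of a form that
vanishes on $X \setminus \{P\}$ and not at $P$. These numbers go back to
Orecchia \cite{Or}, and they are central to the work of Geramita, Kreuzer, and
Robbiano \cite{GKR} on the Cayley-Bacharach property. By a result of Geramita,
Maroscia, and Roberts \cite{GMR}, deleting $P$ lowers the Hilbert function of
$X$ by one in exactly the degrees $t \geq \deg_X(P)$. Moreover, $\deg_X(P)+n$ is
a shift in the last syzygy module of $I_X$. This is due to Abrescia, Bazzotti,
and Marino \cite{ABM} for $n=2$, and to Bazzotti \cite{Ba} and, independently,
Marino in general. (For this history we rely on the account in \cite{GMV}.)

Both results were carried over to fat points in \cite{GMV}. Let
$Z = m_1P_1 + \cdots + m_sP_s$ be the scheme with ideal
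$I_Z = I_{P_1}^{m_1} \cap \cdots \cap I_{P_s}^{m_s}$, where the points are
distinct and all $m_j \geq 1$. Let $Z'$ be the scheme in which $m_i$ is replaced
by $m_i-1$. A {\it separator of $P_i$ of multiplicity $m_i$} is a form in
$I_{Z'} \setminus I_Z$. A {\it minimal set of separators} is a set of such
forms, as small as possible, whose classes generate $I_{Z'}/I_Z$. Their
degrees, in non-decreasing order, make up the tuple $\deg_Z(P_i)$.

We shall prove \cite[Theorem 1.1]{GMV}, together with the facts
\cite[Theorems 3.3 and 3.7]{GMV} that are needed to state it.

\begin{theorem}[Guardo, Marino, Van Tuyl]\label{main}
The tuple $\deg_Z(P_i) = (d_1,\ldots,d_\nu)$ is independent of the minimal set
of separators, and its length is $\nu = \deg Z - \deg Z'$. It has the following
properties.
\begin{enumerate}
\item[(a)] The first differences of the Hilbert functions satisfy
\[\Delta H_{Z'}(t) = \Delta H_Z(t) - |\{j \mid d_j = t\}|
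\quad \mbox{for all $t \in \N$.}\]
\item[(b)] In a minimal graded free resolution
$0 \rightarrow \F_{n-1} \rightarrow \cdots \rightarrow \F_0 \rightarrow I_Z
\rightarrow 0$, there is a graded free module $\F'_{n-1}$ such that
\[\F_{n-1} = \F'_{n-1} \oplus R(-d_1-n) \oplus \cdots \oplus R(-d_\nu-n).\]
\end{enumerate}
\end{theorem}

The proof in \cite{GMV} first constructs bases for the graded pieces of
$I_{Z'}/I_Z$. It then adjoins the separators to $I_Z$ one at a time. At each
step it computes a colon ideal, proves that the new ideal is saturated, and
follows a cancellation in a mapping cone. Guardo and Van Tuyl \cite{GV} later
treated $\pr^n \times \pr^m$. They replace the saturation argument by a shorter
descending induction on projective dimension, and keep the other steps.

Our proof uses no intermediate ideals, mapping cones, or induction. We compute
$\Tor_n^R(R/I_Z,R/I_{P_i})$ by resolving each of its two arguments. One
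computation gives $(I_{Z'}/I_Z)(-n)$. The other gives the kernel of the last map
in the resolution of $R/I_Z$, reduced modulo $I_{P_i}$, and this kernel is found
by column reduction of a matrix of scalars. Every assertion of Theorem
\ref{main} can be read from the result.

Computing Tor in two ways is a standard device. With the residue field in place
of $R/I_{P_i}$, it gives the familiar link between socle degrees and the last
shifts of a resolution (see, for example, \cite{KU}), and that argument is the
model for ours. The modules $(I:\mathfrak{p})/I$ have also been used before in
connection with the degree of a point, by Cooper, Seceleanu, Toh\v{a}neanu,
Vaz Pinto, and Villarreal \cite[Section 4]{CSTVV}.

Section 2 fixes notation. In Section 3 we determine the module $I_{Z'}/I_Z$,
and in Section 4 we deduce Theorem \ref{main}. Section 5, which is not needed
for the proof, applies the same description to sharpen the rank bound of
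\cite{GMV}.


\section{Preliminaries and notation}

We use only the following textbook facts (see \cite{E}).

The Hilbert function of a set of fat points $Z$ is $H_Z(t) = \dim_k (R/I_Z)_t$,
and $\Delta H_Z(t) = H_Z(t) - H_Z(t-1)$. For $t \gg 0$ we have
$H_Z(t) = \deg Z = \sum_j \binom{m_j+n-1}{n}$. We put $I_P^0 = R$, and give the
empty scheme the ideal $R$ and the degree $0$.

For $Z$ nonempty, the ring $R/I_Z$ has dimension and depth one. By the
Auslander-Buchsbaum formula, its minimal graded free resolution has length $n$.
We write it as
\begin{equation}\label{res}
0 \rightarrow \F_{n-1} \xrightarrow{\ \varphi\ } \F_{n-2} \rightarrow \cdots
\rightarrow \F_{-1} = R \rightarrow R/I_Z \rightarrow 0,
\end{equation}
where
\[\F_{n-1} = R(-b_1) \oplus \cdots \oplus R(-b_r)
\quad \mbox{with $b_1 \leq \cdots \leq b_r$.}\]
We fix homogeneous bases, so that $\varphi$ is a matrix of forms whose $l$-th
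column is the image of the generator $e_l$ of $R(-b_l)$.

If $P = [1:0:\cdots:0]$, then $R/I_P = k[x_0]$ is resolved by the Koszul complex
on $x_1,\ldots,x_n$. This complex also has length $n$, and its last map is
\begin{equation}\label{koszul}
R(-n) \rightarrow R(-n+1)^n, \qquad 1 \mapsto (\pm x_1,\ldots,\pm x_n).
\end{equation}
Finally, for graded modules $M$ and $N$, the graded module $\Tor_n^R(M,N)$ can
be computed from a graded free resolution of either $M$ or $N$.


\section{The module of separators of a fat point}

In this section we describe $I_{Z'}/I_Z$ in terms of the matrix $\varphi$.

\begin{convention}\label{convention}
From now on, $Z = m_1P_1 + \cdots + m_sP_s \subseteq \pr^n$ is a set of fat
points with resolution (\ref{res}). We fix $P = P_i$, and we write $Z'$ for the
scheme in which $P$ has multiplicity $m_i-1$ and the other multiplicities are
unchanged.
\end{convention}

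\begin{lemma}\label{colon}
With the notation of Convention \ref{convention}, $I_{Z'} = I_Z : I_P$.
\end{lemma}

\begin{proof}
Clearly $I_PI_{Z'} \subseteq I_Z$. Conversely, suppose that
$FI_P \subseteq I_Z$. A polynomial lies in $I_Q^m$ exactly when it vanishes to
order at least $m$ at $Q$, and orders of vanishing add under multiplication.
(When $Q = [1:0:\cdots:0]$, the order is the least degree in $x_1,\ldots,x_n$ of
a term.) Multiplying $F$ by a nonzero linear form in $I_P$ therefore shows that
$F \in I_P^{m_i-1}$. For $j \neq i$, multiplying $F$ by a linear form in
$I_P \setminus I_{P_j}$ shows that $F \in I_{P_j}^{m_j}$.
\end{proof}

\begin{definition}
Let $\varphi(P)$ be the scalar matrix obtained by evaluating $\varphi$ at a
coordinate vector of $P$. We denote by $\Lambda \subseteq \{1,\ldots,r\}$ the
set of indices of its {\it non-pivot columns}, that is, of the columns that lie
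in the span of the columns to their left. Zero columns are included.
\end{definition}

Rescaling the coordinate vector only rescales the rows and columns of
$\varphi(P)$, so it does not change $\Lambda$. The columns with index outside
$\Lambda$ are linearly independent.

\begin{theorem}\label{structure}
With the notation of Convention \ref{convention}, there is an isomorphism of
graded $R$-modules
\[I_{Z'}/I_Z \;\cong\; \bigoplus_{l \in \Lambda} (R/I_P)(n-b_l).\]
\end{theorem}

\begin{proof}
Choose coordinates with $P = [1:0:\cdots:0]$, and put $S = R/I_P = k[x_0]$.
Tensoring (\ref{koszul}) with $R/I_Z$ gives a map with kernel
$((I_Z:I_P)/I_Z)(-n)$. Hence, by Lemma \ref{colon}, the Koszul complex and the
resolution (\ref{res}) give
\begin{equation}\label{tor}
(I_{Z'}/I_Z)(-n) \;\cong\; \Tor_n^R(R/I_Z,S) \;\cong\; \ker(\varphi \otimes S).
\end{equation}

It remains to find this kernel, which is a graded submodule of
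$\F_{n-1} \otimes S = \bigoplus_l Se_l$. Let $C_1,\ldots,C_r$ be the columns of
$\varphi(P)$. A form in $k[x_0]$ is zero exactly when it vanishes at $x_0=1$.
So, for a homogeneous element of degree $t$ with coefficients $c_l \in k$,
\begin{equation}\label{test}
\sum_{b_l \leq t} c_lx_0^{t-b_l}e_l \in \ker(\varphi \otimes S)
\quad \Longleftrightarrow \quad \sum_{b_l \leq t} c_lC_l = 0.
\end{equation}
For each $l \in \Lambda$, write $C_l = \sum_{j<l} a_{lj}C_j$ with
$a_{lj} \in k$, and replace $e_l$ by
\[e'_l = e_l - \sum_{j<l} a_{lj}x_0^{b_l-b_j}e_j.\]
This is a homogeneous, unitriangular change of basis. By (\ref{test}), the
kernel contains each $e'_l$, and it contains no nonzero $S$-linear combination
of the $e_l$ with $l \notin \Lambda$. Thus
\[\ker(\varphi \otimes S) = \bigoplus_{l \in \Lambda} Se'_l
\cong \bigoplus_{l \in \Lambda} S(-b_l).\]
Substituting this into (\ref{tor}) and shifting by $n$ finishes the proof.
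\end{proof}


\section{Separators, Hilbert functions, and the minimal resolution}

We now translate Theorem \ref{structure} into the language of separators.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{structure}, $I_{Z'}/I_Z$ is a free module of rank $|\Lambda|$
over $R/I_P \cong k[x_0]$, and it has a homogeneous basis. A generating set has
at least $|\Lambda|$ elements, and one with exactly $|\Lambda|$ elements is a
basis. So any minimal set of separators gives a homogeneous basis. Let
$d_1 \leq \cdots \leq d_{|\Lambda|}$ be its degrees. Counting the dimension of
$(I_{Z'}/I_Z)_t$ gives
\begin{equation}\label{count}
H_Z(t) - H_{Z'}(t) = |\{j \mid d_j \leq t\}|
= |\{l \in \Lambda \mid b_l - n \leq t\}|
\end{equation}
for every integer $t$.

Taking $t \gg 0$ shows that $|\Lambda| = \deg Z - \deg Z' = \nu$. Taking first
differences in the first equality gives (a). The second equality says that
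\begin{equation}\label{formula}
(d_1,\ldots,d_\nu) = (b_l - n)_{l \in \Lambda}.
\end{equation}
Hence the tuple does not depend on the separators chosen, and (b) holds with
$\F'_{n-1} = \bigoplus_{l \notin \Lambda} R(-b_l)$.
\end{proof}

\begin{remark}
In \cite{GMV} the field is algebraically closed of characteristic zero.
Toh\v{a}neanu and Van Tuyl \cite[Section 3]{TV} assume characteristic zero in
order to quote Theorem \ref{main} (b), and they note that positive
characteristic would call for a closer look at the mapping cones. The proof
above shows that Theorem \ref{main} needs no hypothesis on $k$.
\end{remark}


\section{Application: the rank of the last syzygy module}

Formula (\ref{formula}) says more than Theorem \ref{main} (b), since it picks
out the shifts that belong to $P$. As a result, the lower bound on
$\rk \F_{n-1}$ in \cite[Section 5]{GMV} can be replaced by an equality.

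\begin{corollary}\label{rank}
With the notation of Convention \ref{convention},
\[\rk \F_{n-1} = \binom{m_i+n-2}{n-1} + \rk \varphi(P_i).\]
In particular, $\rk \F_{n-1} \geq \binom{m_i+n-2}{n-1}$, with equality if and
only if every entry of $\varphi$ vanishes at $P_i$.
\end{corollary}

\begin{proof}
The matrix $\varphi(P_i)$ has $\rk \varphi(P_i)$ pivot columns. The number of
its other columns is
$|\Lambda| = \nu = \binom{m_i+n-1}{n} - \binom{m_i+n-2}{n}
= \binom{m_i+n-2}{n-1}$.
\end{proof}

We close with an example that can be checked by hand.

\begin{example}
Let $Z = 2P_1 + P_2 \subseteq \pr^2$, where $P_1 = [1:0:0]$ and
$P_2 = [0:1:0]$. Then $I_Z = (x_2^2,\,x_1x_2,\,x_0x_1^2)$ has the resolution
\[0 \rightarrow R(-3) \oplus R(-4) \xrightarrow{\ \varphi\ }
R(-2)^2 \oplus R(-3) \rightarrow I_Z \rightarrow 0,\]
with
\[\varphi = \begin{pmatrix} x_1 & 0 \\ -x_2 & x_0x_1 \\ 0 & -x_2 \end{pmatrix},
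\qquad
\varphi(P_1) = \begin{pmatrix} 0&0\\0&0\\0&0 \end{pmatrix},
\qquad
\varphi(P_2) = \begin{pmatrix} 1&0\\0&0\\0&0 \end{pmatrix}.\]
Corollary \ref{rank} reads $2 = 2+0$ at $P_1$ and $2 = 1+1$ at $P_2$.

At $P_1$ we have $\Lambda = \{1,2\}$, so (\ref{formula}) gives
$\deg_Z(P_1) = (1,2)$. A minimal set of separators is $\{x_2,\,x_0x_1\}$.
At $P_2$, Theorem \ref{main} (b) alone would allow either $(1)$ or $(2)$. Since
$\Lambda = \{2\}$, we get $\deg_Z(P_2) = (2)$, which is realized by the
separator $x_1^2$.
\end{example}


\begin{thebibliography}{99}

\bibitem{ABM} S. Abrescia, L. Bazzotti, L. Marino,
Conductor degree and socle degree.
Matematiche (Catania) {\bf 56} (2001), 129--148.

\bibitem{Ba} L. Bazzotti,
Sets of points and their conductor.
J. Algebra {\bf 283} (2005), 799--820.

\bibitem{CSTVV} S.M. Cooper, A. Seceleanu, \c{S}.O. Toh\v{a}neanu,
M. Vaz Pinto, R.H. Villarreal,
Generalized minimum distance functions and algebraic invariants of Geramita
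ideals. Adv. in Appl. Math. {\bf 112} (2020), 101940. arXiv:1812.06529.

\bibitem{E} D. Eisenbud,
{\it Commutative Algebra with a View Toward Algebraic Geometry}.
Graduate Texts in Mathematics 150, Springer, New York, 1995.

\bibitem{GKR} A.V. Geramita, M. Kreuzer, L. Robbiano,
Cayley-Bacharach schemes and their canonical modules.
Trans. Amer. Math. Soc. {\bf 339} (1993), 163--189.

\bibitem{GMR} A.V. Geramita, P. Maroscia, L.G. Roberts,
The Hilbert function of a reduced $k$-algebra.
J. London Math. Soc. (2) {\bf 28} (1983), 443--452.

\bibitem{GMV} E. Guardo, L. Marino, A. Van Tuyl,
Separators of fat points in $\pr^n$.
J. Algebra {\bf 324} (2010), 1492--1512. arXiv:0902.3030.

\bibitem{GV} E. Guardo, A. Van Tuyl,
Separators of fat points in $\pr^n \times \pr^m$.
J. Pure Appl. Algebra {\bf 215} (2011), 1990--1998. arXiv:0906.1391.

\bibitem{KU} A.R. Kustin, B. Ulrich,
If the socle fits.
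J. Algebra {\bf 147} (1992), 63--80.

\bibitem{Or} F. Orecchia,
Points in generic position and conductors of curves with ordinary
singularities. J. London Math. Soc. (2) {\bf 24} (1981), 85--96.

\bibitem{TV} \c{S}.O. Toh\v{a}neanu, A. Van Tuyl,
Bounding invariants of fat points using a coding theory construction.
J. Pure Appl. Algebra {\bf 217} (2013), 269--279. arXiv:1108.1359.

\end{thebibliography}

\end{document}
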